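\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rmk}{Remark}[section]

\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Infinitely many orbits of special directions]{Infinitely many orbits of special directions on a Ward surface and on the regular $14$-gon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the triangle groups of signature $(3,9,\infty)$ and $(2,14,\infty)$ have infinitely many orbits on the projective line over their cubic invariant trace fields. The corresponding Ward surface and the regular $14$-gon thus have infinitely many inequivalent pseudo-Anosov directions of vanishing Sah--Arnoux--Fathi invariant. The number of these grows faster than any power of the entropy. The proof rests on trace identities, valid in every Fuchsian group, which turn one suitable product of two parabolic elements into infinitely many with the same eigenvalue field.
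\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By the work of W.~Veech \cite{V}, a direction on a lattice surface is periodic if it is a cusp of the Veech group, and is uniquely ergodic otherwise. In suitable coordinates every cusp lies in $\mathbb P^1(K)$, where $K$ is the trace field. K.~Calta and J.~Smillie \cite{CSm} identified $\mathbb P^1(K)$ with the set of directions of vanishing Sah--Arnoux--Fathi (SAF) invariant. To describe the orbits of the Veech group on this set is a problem that goes back, for the Hecke groups, to D.~Rosen \cite{R}.

If $K$ has degree at most two, then every point of $\mathbb P^1(K)$ is a cusp \cite{L,M1}, and there are only finitely many orbits. In higher degree a point of $\mathbb P^1(K)$ can be fixed by a hyperbolic element, which is then called \emph{special}. Examples appear in \cite{HMTY,AS,CS2}. With such questions in view, Calta and T.~A.~Schmidt \cite{CS1} introduced continued fractions for the groups of signature $(3,n,\infty)$, which are the Veech groups of the surfaces of C.~Ward \cite{Wa}.

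K.~Winsor \cite{Win} recently gave the first example with infinitely many orbits, the Hecke group of signature $(2,18,\infty)$. He asks \cite[Question~1.3]{Win} whether the same holds for each Hecke group whose invariant trace field has degree at least three.

In this paper we give a criterion that reduces the infinitude of the set of orbits to the existence of a single cusp with a suitable denominator. We exhibit such a cusp for the Ward group with $n=9$. We also do so for the Hecke group of signature $(2,14,\infty)$, which answers Winsor's question in that case.

\subsection{Main results}

Let $\mathcal W_n$ denote the Ward group of signature $(3,n,\infty)$ and $G_q$ the Hecke group of signature $(2,q,\infty)$. Generators are given in Section~\ref{s:examples}.

\begin{Thm}\label{t:main}
Let $\Gamma$ be $\mathcal W_9$ or $G_{14}$. Let $N(R)$ be the number of $\Gamma$-orbits of fixed points of special hyperbolic elements of translation length at most $R$. Then the following hold.
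\begin{itemize}
\item[(i.)] There is a constant $\kappa>0$ such that, for all large $R$,
\[ N(R)\ \ge\ R^{\,\kappa\log\log R}. \]
\item[(ii.)] Any translation surface whose Veech group is commensurable with $\Gamma$ has infinitely many Veech group orbits of pseudo-Anosov directions with vanishing SAF invariant. This applies to the unfolding of the triangle of angles $(\pi/18,\pi/9,5\pi/6)$, and to the regular $14$-gon with opposite sides identified.
\end{itemize}
\end{Thm}

The criterion behind this makes no arithmetic assumption on the group.

\begin{Thm}\label{t:general}
Let $\Gamma\subset\mathrm{SL}_2(\mathbb R)$ be discrete, and let $P,Q\in\Gamma$ satisfy $\tr P=\tr Q=2$ and $\tr PQ>2$. Let $p\in\{3,5,7\}$, let $k$ be a positive multiple of $p$, and let $\varepsilon>1$ be the larger eigenvalue of $P^kQ$.

Then there is a constant $D$ such that, for each $J\ge1$, the attracting fixed points of the elements of $\langle P,Q\rangle$ with eigenvalue $\varepsilon^{p^J}$ represent at least $J!/(Dp^J)$ distinct $\Gamma$-orbits.
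\end{Thm}

Thus one special element of the form $P^kQ$ forces infinitely many orbits. Since every non-cocompact lattice contains a pair $P,Q$ as above, we also have the following.

\begin{Cor}\label{c:all}
For every lattice surface there is an $\varepsilon>1$ such that infinitely many Veech group orbits of directions are fixed by affine pseudo-Anosov maps whose dilatations are powers of $\varepsilon$.
\end{Cor}

Infinite families of closed geodesics with a common eigenvalue field were constructed for the modular group by S.~M.~J.~Wilson \cite{Wil} and C.~McMullen \cite{M2}, and for $G_{18}$ by Winsor. Those families repeat fixed blocks of partial quotients, and stay in a compact set. Ours come from a recursion, and go ever deeper into a cusp. As in \cite{Win}, we recognize a special element by equating its trace with that of a power of a known one. The shape $P^kQ$ was suggested by Winsor's tables for $G_7$, where the period $[13,1,2,-13,-2,-1]$ is a product of thirteenth powers of two parabolic elements.

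We do not characterize the cusps of these groups, and we do not decide whether some point of $\mathbb P^1(K)$ has trivial stabilizer. The regular heptagon is not settled either. For it, Remark~\ref{r:heptagon} states a finite computation whose success would suffice.

\section{Background}

\subsection{Lattice surfaces and special elements}\label{ss:special}

The Veech group of a translation surface consists of the derivatives of its orientation preserving affine automorphisms. One has a \emph{lattice surface} when this group has finite covolume. A hyperbolic element is the derivative of a pseudo-Anosov map, and its two fixed points are the directions of the invariant foliations. If its eigenvalue is $\varepsilon>1$, then the map has dilatation $\varepsilon$ and entropy $\log\varepsilon$, and the element has translation length $2\log\varepsilon$.

The invariant trace field $K$ of a Fuchsian group is generated by the traces of the squares of its elements. For a lattice Veech group it equals the trace field. A hyperbolic element is \emph{special} if its eigenvalues lie in $K$. We use the following result of \cite{CSm}: if $0$, $1$ and $\infty$ are periodic directions of a lattice surface, then the directions of vanishing SAF invariant are exactly those in $\mathbb P^1(K)$.

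\subsection{Excursions into a cusp}

We need two standard facts about a Fuchsian group $\Gamma$; see \cite{B}. First, two hyperbolic elements of $\Gamma$ with one common fixed point have the same axis. Hence two attracting fixed points are $\Gamma$-equivalent if and only if the corresponding oriented axes are.

Second, suppose that $\Gamma$ contains $P=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Shimizu's lemma states that the lower left entry of any element of $\Gamma$ is zero or of absolute value at least one. Therefore distinct translates of the horoball $\mathcal H=\{\operatorname{Im}>1\}$ are disjoint. Let $\Gamma_\infty$ be the stabilizer of $\infty$, and let $m$ be the index of $\langle P\rangle$ in $\Gamma_\infty$, all groups being taken projectively.

\begin{Lem}\label{l:excursions}
Let $\alpha$ be the oriented axis of an element of $\Gamma$ of translation length $\ell$. Up to integer translations, at most $m\ell$ of the oriented geodesics in $\Gamma\alpha$ are semicircles of radius at least $2$.
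\end{Lem}

\begin{proof}
Let $\gamma$ be the given element. If $g\alpha$ has radius at least $2$, then $g^{-1}\mathcal H$ meets $\alpha$ in an arc of length at least $2\operatorname{arccosh}2>1$. Distinct horoballs give disjoint arcs, so there are at most $\ell$ such horoballs modulo $\langle\gamma\rangle$. Now $g^{-1}\mathcal H$ modulo $\langle\gamma\rangle$ determines $g\alpha$ modulo $\Gamma_\infty$. Each $\Gamma_\infty$-class consists of at most $m$ classes modulo $\langle P\rangle$.
\end{proof}

\section{Products of two parabolic elements}

\subsection{A normal form}

For real $c$ and $\mu>0$, let
\[
P^c=\begin{pmatrix}1&c\\0&1\end{pmatrix},\qquad
Q_{c,\mu}=P^c\begin{pmatrix}1&0\\ \mu&1\end{pmatrix}P^{-c}
=I+\mu\begin{pmatrix}c\\1\end{pmatrix}\begin{pmatrix}1&-c\end{pmatrix}.
\]
The two elements in Theorem~\ref{t:general} have no common fixed point, since $\tr PQ\neq2$. After conjugating $\Gamma$ in $\mathrm{GL}_2(\mathbb R)$, we may therefore assume that $P=P^1$ and $Q=Q_{0,\mu}$, where $\mu=\tr PQ-2$. By Shimizu's lemma, $\mu\ge1$.

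\begin{Lem}\label{l:normal}
The following hold.
\begin{itemize}
\item[(i.)] If $G\in\mathrm{SL}_2(\mathbb R)$ has second column $(x,y)^{\mathsf T}$ with $y\ne0$, then
\[ G\,Q_{0,\mu}\,G^{-1}=Q_{x/y,\ \mu y^2}. \]
\item[(ii.)] For $k>0$, the matrix $P^kQ_{c,\mu}$ has trace $2+k\mu$. Its axis is a semicircle with center $c+k/2$ and radius greater than $k/2$.
\end{itemize}
\end{Lem}

\begin{proof}
The first row of $G^{-1}$ is $(y,-x)$, so the conjugate in (i) equals $I+\mu\,(x,y)^{\mathsf T}(y,-x)$. For (ii), conjugation by $P^c$ reduces us to $c=0$. The matrix is then $\left(\begin{smallmatrix}1+k\mu&k\\ \mu&1\end{smallmatrix}\right)$, whose fixed points are the roots of $x^2-kx-k/\mu$.
\end{proof}

\subsection{Three trace identities}

\begin{Def}\label{d:words}
For $p=3,5,7$ define a word $w_p(X,Y)$ and polynomials $r_p(t)$, $h_p(t)$ as follows.
\[
\begin{array}{c|l|l|l}
p&w_p&r_p&h_p\\ \hline
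3&YX&1&1+t\\
5&Y^{-1}X^{-1}Y^5X&-5t&1+5t+5t^2\\
7&YX^7Y^{-1}X^{-1}Y^7X&7+42t+49t^2&1+14t+49t^2+49t^3
\end{array}
\]
\end{Def}

\begin{Prop}\label{p:step}
Let $k=pab$, where $p\in\{3,5,7\}$ and $a,b$ are positive integers. Set
\[
t=ab\mu,\qquad c'=c+a\,\frac{r_p(t)}{h_p(t)},\qquad \mu'=\mu\,h_p(t)^2 .
\]
Then $Q_{c',\mu'}$ lies in $\langle P,Q_{c,\mu}\rangle$. Furthermore, if $P^kQ_{c,\mu}$ has eigenvalue $\varepsilon>1$, then $P^{p^2k}Q_{c',\mu'}$ has eigenvalue $\varepsilon^p$.
\end{Prop}

\begin{proof}
As $P^c$ commutes with $P$, we may take $c=0$. Let $X=P^a$ and $Y=Q_{0,\mu}^{\,b}$, and write $[r,h]$ for the column vector $(ar,h)^{\mathsf T}$. Then
\[ X[r,h]=[r+h,\,h],\qquad Y[r,h]=[r,\,h+tr]. \]
Thus $YX[0,1]=[1,1+t]$. Also,
\[
[0,1]\xrightarrow{X}[1,1]\xrightarrow{Y^p}[1,1+pt]
\xrightarrow{X^{-1}}[-pt,1+pt]\xrightarrow{Y^{-1}}[-pt,1+pt+pt^2].
\]
For $p=7$ we continue. Applying $X^7$ gives $[r_7(t),1+7t+7t^2]$, and then applying $Y$ gives $[r_7(t),h_7(t)]$. In all three cases, then, the second column of $w_p(X,Y)$ is $[r_p(t),h_p(t)]$. By Lemma~\ref{l:normal}(i), this matrix conjugates $Q_{0,\mu}$ to $Q_{c',\mu'}$.

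Now let $\delta=\varepsilon^{1/2}-\varepsilon^{-1/2}$, so that $\delta^2=k\mu=pt$. For $p=3,5,7$, the quantity $\varepsilon^{p/2}-\varepsilon^{-p/2}$ equals, respectively,
\begin{equation}\label{e:lucas}
\delta^3+3\delta,\qquad \delta^5+5\delta^3+5\delta,\qquad \delta^7+7\delta^5+14\delta^3+7\delta .
\end{equation}
In each case this is $p\,\delta\,h_p(t)$. Hence
\[
\tr\big(P^{p^2k}Q_{c',\mu'}\big)=2+p^2k\mu\,h_p(t)^2
=2+\big(\varepsilon^{p/2}-\varepsilon^{-p/2}\big)^2=\varepsilon^p+\varepsilon^{-p}.\qedhere
\]
\end{proof}

\subsection{Iteration}

The new exponent $p^2k$ is again a multiple of $p$, so the construction can be repeated. Fix $p$, and write $r=r_p$ and $h=h_p$. Starting from $\mu_0=\mu$, define
\[
k_j=p^{2j}k,\quad l_j=k_j/p,\quad t_j=l_j\mu_j,\quad
\rho_j=\frac{r(t_j)}{h(t_j)},\quad \mu_{j+1}=\mu_j\,h(t_j)^2 .
\]

\begin{Def}
A tuple $\mathbf a=(a_0,\dots,a_{J-1})$ of positive integers is \emph{admissible} if $a_0=1$ and each $a_j$ divides $l_j$. For such a tuple let
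\[
c(\mathbf a)=\sum_{j=0}^{J-1}a_j\rho_j,\qquad
H_{\mathbf a}=P^{k_J}\,Q_{c(\mathbf a),\,\mu_J}.
\]
\end{Def}

By Proposition~\ref{p:step} and induction, $H_{\mathbf a}$ lies in $\langle P,Q\rangle$ and has eigenvalue $\varepsilon^{p^J}$. Since $p^{2j}$ divides $l_j$, the number of admissible tuples of length $J$ is at least
\begin{equation}\label{e:count}
\prod_{j=1}^{J-1}(2j+1)\ \ge\ J!\,.
\end{equation}

\begin{Lem}\label{l:distinct}
If $\mathbf a\ne\mathbf a'$ are admissible and of the same length, then
\[ 0<|c(\mathbf a)-c(\mathbf a')|\le 1/2. \]
\end{Lem}

\begin{proof}
We have $\mu_0\ge1$ and $h(t)\ge1+t$ for $t>0$. Thus $\mu_{j+1}\ge4\mu_j$ and $\mu_{j+1}\ge\mu_jt_j^2$ for all $j$. In particular, $t_j\ge\mu_j\ge4$ for $j\ge1$.

Inspection of Definition~\ref{d:words} shows that $t|r(t)|\le h(t)\le2t|r(t)|$ when $t\ge2$. For $j\ge1$ this gives
\[ |\rho_j|\ge\frac1{2t_j},\qquad l_j|\rho_j|\le\frac1{\mu_j}. \]
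Therefore $|c(\mathbf a)-c(\mathbf a')|\le\sum_{j\ge1}1/\mu_j\le1/2$.

Let $j\ge1$ be the first index with $a_j\ne a_j'$. This index contributes at least $1/(2t_j)$ in absolute value to the difference. The later indices together contribute at most
\[
\sum_{i>j}\frac1{\mu_i}\le\frac2{\mu_{j+1}}\le\frac1{2t_j^2}<\frac1{2t_j}.
\]
So the difference is not zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
By Lemma~\ref{l:normal}(ii), the axis of $H_{\mathbf a}$ has center $c(\mathbf a)+k_J/2$ and radius greater than $k_J/2>2$. By \eqref{e:count} and Lemma~\ref{l:distinct}, we have at least $J!$ such axes, no two of which differ by an integer translation. Each $H_{\mathbf a}$ has translation length $2p^J\log\varepsilon$. By Lemma~\ref{l:excursions}, one $\Gamma$-orbit of oriented geodesics contains at most $2mp^J\log\varepsilon$ of these axes. The theorem follows, with $D=2m\log\varepsilon$.
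\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:all}]
The Veech group contains two parabolic elements $P,Q$ of trace $2$ with distinct fixed points. The numbers $\tr(PQ^{\pm1})-2$ are non-zero and of opposite signs, so we may assume $\tr PQ>2$. Apply Theorem~\ref{t:general} with $p=k=3$.
\end{proof}

\section{Special hyperbolic elements in triangle groups}\label{s:examples}

Theorem~\ref{t:general} needs one special element to start from. The next lemma expresses this as a condition on the denominator of a cusp.

\begin{Lem}\label{l:seed}
Suppose that $\Gamma$ contains $P=\left(\begin{smallmatrix}1&\omega\\0&1\end{smallmatrix}\right)$ and an element $g$ with lower left entry $y$. Suppose also that
\[ s\,\omega\,y=u-u^{-1} \]
for a positive integer $s$ and some $u>1$. Then $Q=gP^{-1}g^{-1}$ satisfies $\tr PQ>2$, and $P^{s^2}Q$ has eigenvalue $u^2$.
\end{Lem}

\begin{proof}
The matrix $Q$ has trace $2$ and lower left entry $\omega y^2$. Hence $\tr P^kQ=2+k\omega^2y^2$. For $k=s^2$ this equals $u^2+u^{-2}$.
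\end{proof}

\subsection{The Ward group $\mathcal W_9$}

We use the form of the group given in \cite{CS1}. With $\tau=1+2\cos(\pi/n)$, the group $\mathcal W_n$ is generated by
\[
A=\begin{pmatrix}1&\tau\\0&1\end{pmatrix},\qquad
C=\begin{pmatrix}1&-1\\1&0\end{pmatrix}.
\]
The points $0$, $1$, $\infty$ are cusps, and $K=\mathbb Q(\tau)$. For $n=9$ we have
\begin{equation}\label{e:tau}
\tau^3=3\tau^2-1 .
\end{equation}

\begin{Prop}\label{p:ward}
The lower left entry $y$ of $g=C\,(A^{-1}C)(A^{2}C)(A^{-1}C)\in\mathcal W_9$ satisfies
\[ 171\,\tau\,y=\tau^9-\tau^{-9}. \]
\end{Prop}

\begin{proof}
We have $A^aC=\left(\begin{smallmatrix}1+a\tau&-1\\1&0\end{smallmatrix}\right)$. The two rightmost factors send $(1,0)^{\mathsf T}$ to $(\tau-2\tau^2,\,1-\tau)^{\mathsf T}$. The factor $C$ moves a first coordinate into second place. Using \eqref{e:tau},
\[
y=(1-\tau)(\tau-2\tau^2-1)=2\tau^3-3\tau^2+2\tau-1=3\tau^2+2\tau-3 .
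\]
Again by \eqref{e:tau}, $\tau^{-1}=3\tau-\tau^2$ and $\tau^{-3}=3\tau^{-1}-1$. Thus
\[ \delta:=\tau^3-\tau^{-3}=3\tau(2\tau-3). \]
Since $(2\tau^2-3\tau)^2=9\tau^2-4\tau$, we find $\delta^2+3=3(27\tau^2-12\tau+1)$. Therefore
\begin{align*}
\tau^9-\tau^{-9}=\delta(\delta^2+3)
&=9\tau\,(54\tau^3-105\tau^2+38\tau-3)\\
&=9\tau\,(57\tau^2+38\tau-57)=171\,\tau\,y.\qedhere
\end{align*}
\end{proof}

\subsection{The Hecke group $G_{14}$}

With $\lambda=2\cos(\pi/q)$, the group $G_q$ is generated by
\[
T=\begin{pmatrix}1&\lambda\\0&1\end{pmatrix},\qquad
S=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Take $q=14$ and set $z=\lambda^2$. Then $K=\mathbb Q(z)$, and
\begin{equation}\label{e:z}
z^3=7z^2-14z+7 .
\end{equation}
Let $v=z^2-3z+1\approx4.049$. By \eqref{e:z} we have $v\,(z^2-4z+1)=1$, and so $v-v^{-1}=z$.

\begin{Prop}\label{p:hecke}
The lower left entry $y$ of $g=(ST)^3\,ST^{-2}\,ST^{-7}\,(ST)^2\,S\in G_{14}$ satisfies
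\[ 14\,\lambda\,y=v^7-v^{-7}. \]
\end{Prop}

\begin{proof}
Read from the right, the exponents of $T$ are $(e_1,\dots,e_7)=(1,1,-7,-2,1,1,1)$. We have $y=y_7$, where $y_{-1}=0$, $y_0=1$ and $y_j=e_j\lambda y_{j-1}-y_{j-2}$. Thus
\begin{gather*}
y_1=\lambda,\quad y_2=z-1,\quad y_3=\lambda(6-7z),\quad y_4=14z^2-13z+1,\\
y_5=\lambda(14z^2-6z-5),\quad y_6=14z^3-20z^2+8z-1,\\
y_7=\lambda(14z^3-34z^2+14z+4)=\lambda(64z^2-182z+102).
\end{gather*}
Hence $\lambda y=266z^2-794z+448$. On the other hand, \eqref{e:z} gives
\[ z^5=154z^2-441z+245,\qquad z^7=2548z^2-7840z+4459. \]
By \eqref{e:lucas},
\[
v^7-v^{-7}=z^7+7z^5+14z^3+7z=3724z^2-11116z+6272=14\,\lambda\,y.\qedhere
\]
\end{proof}

\subsection{Infinitely many orbits}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:seed} and Propositions~\ref{p:ward} and~\ref{p:hecke}, Theorem~\ref{t:general} applies with
\[
(p,k,\varepsilon)=(3,\ 171^2,\ \tau^{18})\ \text{ for }\mathcal W_9,\qquad
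(p,k,\varepsilon)=(7,\ 14^2,\ v^{14})\ \text{ for }G_{14}.
\]
In both cases $\varepsilon\in K$, so every element with eigenvalue $\varepsilon^{p^J}$ is special. Given a large $R$, let $J$ be the largest integer with $2p^J\log\varepsilon\le R$. Then $J=\log R/\log p+O(1)$, and
\[ \log N(R)\ \ge\ \log\frac{J!}{Dp^J}=J\log J-O(J). \]
This proves (i).

For (ii), note first that the fixed points constructed for $\mathcal W_9$ lie in $K$, because both the entries and the eigenvalues of the matrices do. In $G_{14}$, the matrices with diagonal entries in $K$ and off-diagonal entries in $\lambda K$ form a normal subgroup containing $T$. It contains $P$ and $Q$, so here the fixed points lie in $\lambda K$. The substitution $x\mapsto x/\lambda$ sends them into $K$, and sends the cusps $0,\lambda,\infty$ to $0,1,\infty$.

Commensurable groups have the same cusps, the same hyperbolic fixed points and the same invariant trace field. Thus our points are pseudo-Anosov directions of the given surface, and their SAF invariants vanish by Subsection~\ref{ss:special}. Each orbit of the Veech group meets only finitely many $\Gamma$-orbits, so these points represent infinitely many orbits of the Veech group.

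Finally, the unfolding of the stated triangle has Veech group conjugate to $\mathcal W_9$ \cite{Wa,CS1}. The regular $14$-gon has Veech group conjugate to a subgroup of index two in $G_{14}$ \cite{V}.
\end{proof}

\begin{Rmk}
The two starting elements were found by choosing a unit $u$ for which $u-u^{-1}$ has a large rational integer factor $s$. The required denominator $y$ is then small enough to look for directly. For $\mathcal W_9$, the factor $19$ of $171$ is explained by Fermat's little theorem: $19$ splits completely in $K$, so $\tau^{18}\equiv1\pmod{19}$.
\end{Rmk}

\begin{Rmk}\label{r:heptagon}
For the heptagon, let $\lambda=2\cos(\pi/7)$ and $u=(\lambda^2-1)^{21}$. From $\lambda^3=\lambda^2+2\lambda-1$ one computes
\[ u-u^{-1}=602\,\lambda\,y,\qquad y=5450\lambda^2+4186\lambda-2942\approx22297 . \]
Both $602$ and $301$ are multiples of $7$. So if $y$ or $2y$ is the lower left entry of an element of $G_7$, then Theorem~\ref{t:main} holds for $G_7$ as well. Up to translation there are only finitely many cusps with denominator at most $2y$, so this is a finite question. We have not decided it.
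\end{Rmk}

\end{document}
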